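\documentclass{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks, linkcolor=red, citecolor=blue]{hyperref}

\newtheorem{claim}{Claim}[section]
\newtheorem{thm}{Theorem}
\newtheorem{prop}[claim]{Proposition}
\newtheorem{cor}[claim]{Corollary}
\newtheorem{lem}[claim]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[claim]{Definition}
\newtheorem{rem}[claim]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\con}{{\mathrm{con}}}
\newcommand{\Gal}{{\mathrm{Gal}}}
\newcommand{\disc}{{\mathrm{disc}}}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}

\numberwithin{equation}{section}

\begin{document}

\title{Galois groups of random polynomials over $\F_q(t)$:\\ an elementary proof in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
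\maketitle

\begin{abstract}
Let $f\in\F_q[t][x]$ be a uniformly random monic polynomial of degree $n$ whose coefficients have degree at most $d$ in $t$. For fixed $d$ and odd $q$, Entin proved that with probability tending to 1 the Galois group of $f$ is $S_{n-k}\times C$, where $k$ and $C$ are the degree and the Galois group of the largest factor of $f$ in $\F_q[x]$. We give a short, self-contained proof. A direct count shows that the remaining factor has a primitive Galois group, and one simple branch point supplies a transposition. The proof also covers even $q$, and bounds the exceptional probability by $O(\log^2n/n)$.
\end{abstract}

\section{Introduction}

Let $f\in\Z[x]$ be monic of degree $n$, with its other coefficients chosen independently and uniformly from $\{1,\ldots,H\}$. One expects its Galois group $G_f$ to be $S_n$ almost always. In the \emph{large box model}, where $n$ is fixed and $H\to\infty$, this is a theorem of van der Waerden \cite{VDW36}, and Bhargava \cite{Bha25} has bounded the exceptional probability by $O(H^{-1})$.

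Less is known in the \emph{restricted coefficients model}, where $H$ is fixed and $n\to\infty$. Following work of Bary-Soroker and Kozma \cite{BaKo20}, Bary-Soroker, Koukoulopoulos and Kozma \cite{BKK23} proved that $\P(G_f\supset A_n)\to1$ for $H\ge35$. Breuillard and Varj\'u \cite{BrVa19} obtained this for all $H\ge 2$ under the Extended Riemann Hypothesis. The group $A_n$ was ruled out only recently, for $H>e^{12}$, by Blachar, Breuillard and Kozma \cite{BBK26}.

We are concerned with the function field version of the second model, which was studied by Entin and Popov \cite{EnPo24}. Fix a prime power $q$ and an integer $d\ge1$, and choose $f$ uniformly from
\begin{equation}\label{eq: model}
\mc F_n=\Bigl\{x^n+\sum_{i=0}^{n-1}a_i(t)x^i:\ a_i\in\F_q[t],\ \deg a_i\le d\Bigr\},\qquad|\mc F_n|=q^{(d+1)n}.
\end{equation}
Collecting powers of $t$, write
\begin{equation}\label{eq: content}
f=\sum_{j=0}^db_j(x)t^j=c(x)g(t,x),\qquad c=\con_t(f)=\gcd(b_0,\ldots,b_d),\qquad k=\deg c,
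\end{equation}
with $c$ monic, so that $g\in\mc F_{n-k}$ and $\con_t(g)=1$. The Galois group $C$ of $c$ is the same over $\F_q$ and over $\F_q(t)$. It is cyclic, and its order is the least common multiple of the degrees of the prime factors of $c$. When $g$ is separable in $x$, the Galois group $G_f$ of $f$ over $\F_q(t)$ embeds in $S_{n-k}\times C$. We write $G_f=S_{n-k}\times C$ if $g$ is separable and this embedding is onto.

Entin and Popov showed that with probability tending to 1 the embedding has index at most 2. Entin \cite[Theorem 1]{Ent24} then showed that for odd $q$ it is onto with probability tending to 1. Taken together, their proofs use a quantitative Hilbert irreducibility theorem, a result of \cite{BaKo20} on the cycle types in transitive permutation groups, an estimate from the theory of lattices over $\F_q[x]$, and the Weil bound for the curve $\partial f/\partial x=0$. We prove Entin's theorem, in the following stronger form, without any of these tools and without using any result of \cite{EnPo24} or \cite{Ent24}.

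\begin{thm}\label{thm: main}
Fix a prime power $q$, odd or even, and an integer $d\ge1$. For uniformly random $f\in\mc F_n$, with $k$ and $C$ as above,
$$\P(G_f=S_{n-k}\times C)=1+O_{q,d}\left(\frac{\log^2n}{n}\right).$$
\end{thm}

\begin{cor}\label{cor: main}
Both $\P(G_f=S_n\mid f\mbox{ is irreducible})$ and $\P(G_f=S_n\mid\con_t(f)=1)$ are $1+O_{q,d}(\log^2n/n)$.
\end{cor}

\begin{proof}
If $\psi(\nu)$ elements of $\mc F_\nu$ have content 1, then $|\mc F_n|=\sum_{k=0}^nq^k\psi(n-k)=\psi(n)+q|\mc F_{n-1}|$. Hence $\P(c=1)=1-q^{-d}$, and the second estimate follows from Theorem \ref{thm: main}. So does the first, because $c=1$ and $G_f=S_n$ imply irreducibility, while an irreducible $f$ has $c=1$ unless $f\in\F_q[x]$, an event of probability $q^{-dn}$.
\end{proof}

\begin{rem}
The strategy of combining primitivity with a transposition coming from a simple branch point is classical; compare \cite[\S4.4]{Ser08}. Carlitz \cite{Car65} treated irreducibility in a closely related model by counting. Counting imprimitive polynomials through their factors over a subfield is the approach of Widmer \cite{Wid11}, who worked over number fields in fixed degree. The independence of Taylor coefficients used in \S\ref{sec: prelim} is the easy part of Poonen's sieve \cite{Poo04}; see also Erman and Wood \cite{ErWo15}. Varying $f$ by $p$-th powers while its derivative stays fixed is a device of Poonen \cite{Poo03}. Entin applied it to the present problem, and we also take from \cite{Ent24} the idea of locating a branch point of intermediate degree by truncated inclusion-exclusion.
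\end{rem}

\section{Outline of the proof}\label{sec: outline}

Call $\tau\in\Fb$ a \emph{simple branch point} of $g$ if $g(\tau,x)$ has exactly one multiple root $\alpha\in\Fb$, its multiplicity is 2, and $\frac{\partial g}{\partial t}(\tau,\alpha)\neq0$. The theorem rests on two statements about the factor $g$ of a uniformly random $f\in\mc F_n$.

\begin{prop}\label{prop: primitive}
With probability $1+O_{q,d}(n^{d+2}q^{-n})$, the polynomial $g$ is irreducible and separable over $\F_q(t)$ and its Galois group acts primitively on its roots.
\end{prop}

\begin{prop}\label{prop: branch}
With probability $1+O_{q,d}(\log^2n/n)$, the polynomial $g$ has a simple branch point.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Suppose that $g$ satisfies the conclusions of both propositions. Let $\Omega$ be its splitting field over $\F_q(t)$ and put $G=\Gal(\Omega/\F_q(t))$. The group
$$\Gamma=\Gal\bigl(g/\Fb(t)\bigr)=\Gal\bigl(\Omega/\Omega\cap\Fb(t)\bigr)$$
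is normal in $G$.

Let $\tau$ be a simple branch point, with double root $\alpha$. By Hensel's lemma, $g$ factors over $\Fb[[t-\tau]]$ into linear factors and a monic quadratic $g_2\equiv(x-\alpha)^2\pmod{t-\tau}$. The linear factors take unit values at $x=\alpha$, and $g(t,\alpha)$ has a simple zero at $\tau$, so $g_2(x+\alpha)$ is an Eisenstein polynomial. It is separable because $g$ is. Thus, in any characteristic, the Galois group of $g$ over $\Fb((t-\tau))$ is generated by a transposition. This transposition lies in $\Gamma$.

For roots $\xi,\eta$ of $g$, write $\xi\sim\eta$ if $\xi=\eta$ or $(\xi\ \eta)\in\Gamma$. This is a $G$-invariant equivalence relation other than equality, so by primitivity it has a single class. Hence $\Gamma=G=S_{n-k}$ and $\Omega\cap\Fb(t)=\F_q(t)$. The splitting field of $c$ is contained in $\Fb(t)$, and therefore $G_f=S_{n-k}\times C$.
\end{proof}

\begin{rem}
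The same transposition controls the discriminant. If $q$ is odd and $\disc_x(f)\neq0$, its presence shows that $\disc_x(f)$ is not a square in $\Fb(t)$. So for odd $q$,
$$\P\bigl(\disc_x(f)\mbox{ is nonzero and is a constant times a square}\bigr)=O_{q,d}(\log^2n/n).$$
This improves the bound $O(\log^2n/n^{1/3})$ of \cite[Theorem 2]{Ent24}. The value zero has to be excluded in both statements, since $x^2\mid f$ with probability $q^{-2(d+1)}$.
\end{rem}

\subsection{Notation and conventions}

From now on $f$ is uniform in $\mc F_n$ and $b_j,c,g$ are as in (\ref{eq: content}). The $b_j$ are independent: $b_0$ is uniform among monic polynomials of degree $n$, and the others are uniform among polynomials of degree $<n$. We put $F=\F_q(t)$, $p=\mathrm{char}\,\F_q$ and $f'=\partial f/\partial x$. Implied constants depend only on $q,d$, and $n$ is large in terms of $q,d$. A prime of $\F_q[x]$ is a monic irreducible polynomial. Degrees and conjugates of elements of $\Fb$ are taken over $\F_q$.

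We use two elementary facts. First, the proper subfields of $\F_{q^m}$ contain $O(q^{m/2})$ elements in total, so
\begin{equation}\label{eq: count}
|\{\alpha\in\Fb:\deg\alpha=m\}|=q^m\bigl(1+O(q^{-m/2})\bigr).
\end{equation}
Dividing by $m$ gives the number of primes of degree $m$. Second, let $h\in\F_q[x]$ be uniform among the polynomials of degree $<s$, or among the monic ones of degree $s$. Then for fixed $h_0$ and $R\neq0$,
\begin{equation}\label{eq: residue}
\P(h\equiv h_0\bmod R)\le q^{-\min(s,\deg R)},\qquad\mbox{with equality if }\deg R\le s.
\end{equation}

\subsection{Outline of the proof of Proposition \ref{prop: branch}}

We look for the double root $\alpha$ first and let it determine $\tau$. If $\deg\alpha=m\le n/3$, then $f(t,\alpha)$ and $f'(t,\alpha)$ are independent uniform polynomials of degree $\le d$ over $\F_{q^m}$. They have a common root $\tau$ with probability about $q^{-m}$. Each degree $m$ therefore contributes about $1/m$ conjugacy classes of pairs $(\tau,\alpha)$ on average. Since the harmonic series diverges, some pair is likely to exist. A union bound then shows that $g(\tau,x)$ is unlikely to have a second multiple root.

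We fix $f'$ only for this last bound. In \cite{Ent24} it is fixed from the start, so the sieve runs on the curve $f'=0$, whose irreducibility and number of points must be established first. Our sieve runs over the primes of $\F_q[x]$. The analogous plan over $\Z$ is discussed in the introduction of \cite{BBK26}, where the exclusion of all further multiple roots is identified as the obstacle.

Proposition \ref{prop: primitive} is proved in \S\ref{sec: primitive}, and Proposition \ref{prop: branch} in \S\ref{sec: prelim}--\ref{sec: conclusion}. Neither proof uses the other.

\section{Primitivity of the Galois group of $g$}\label{sec: primitive}

\begin{lem}\label{lem: imprimitive}
The set $\mc F_\nu$ contains $O(\nu^{d+1}q^{d\nu})$ polynomials $g$ with $\con_t(g)=1$ which are irreducible and separable over $F$ and have an imprimitive Galois group.
\end{lem}

\begin{proof}
Let $\xi\in\overline F$ be a root of such a $g$. Among the fields strictly between $F$ and $F(\xi)$ choose a minimal one, $E$. Let $\phi\in E[x]$ be the minimal polynomial of $\xi$ over $E$. Its coefficients are integral over $\F_q[t]$, since its roots are roots of $g$. With $\nu_1=[E:F]$ and $\nu_2=\deg\phi$ we have $\nu_1,\nu_2\ge2$ and $\nu_1\nu_2=\nu$. Moreover $g=\prod_\sigma\phi^\sigma$, where $\sigma$ runs over the $F$-embeddings $E\to\overline F$, because this product lies in $F[x]$, is monic of degree $\nu$ and vanishes at $\xi$. So it suffices to count the pairs $(E,\phi)$ up to $F$-isomorphism.

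Extend the absolute value $|a|=q^{\deg a}$ from $F$ to $\overline F$. For a polynomial in $x$, let $\|\cdot\|$ be the largest absolute value of a coefficient. This is multiplicative by Gauss's lemma, and it is at least 1 on monic polynomials. Thus
\begin{equation}\label{eq: gauss}
\prod_\sigma\|\phi^\sigma\|=\|g\|=q^{\deg_tg},\qquad1\le\deg_tg\le d,
\end{equation}
where the lower bound comes from $\con_t(g)=1$.

\medskip\noindent
{\bf The choices of $E$.} Some coefficient $y$ of $\phi$ lies outside $F$, and $E=F(y)$ by minimality. The minimal polynomial $\prod_\sigma(x-y^\sigma)$ of $y$ has coefficients in $\F_q[t]$. It belongs to $\mc F_{\nu_1}$ by (\ref{eq: gauss}), since $\|x-y^\sigma\|\le\|\phi^\sigma\|$. So for a given $\nu_1$ there are at most $q^{(d+1)\nu_1}$ choices of $E$.

\medskip\noindent
{\bf The choices of $\phi$.} For a divisor $D$ of $E$ let $L(D)=\{z\in E^\times:\mathrm{div}(z)+D\ge0\}\cup\{0\}$. We take all degrees and dimensions over $\F_q$, whatever the constant field of $E$ may be. Let $D=\sum n_{\mf p}\mf p$ be the least effective divisor such that $L(D)$ contains the coefficients of $\phi$. By integrality, $D$ is supported on the places above $t=\infty$, of which there are at most $\nu_1$. Such a place $\mf p$, of ramification index $e_{\mf p}$, is induced by exactly $e_{\mf p}\deg\mf p$ embeddings $\sigma$ (see \cite[Chapter II, \S8]{Neu99}). For each of them $\|\phi^\sigma\|=q^{n_{\mf p}/e_{\mf p}}$. Hence (\ref{eq: gauss}) says that
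$$1\le\deg D=\deg_tg\le d.$$
In particular $D$ is a sum of at most $d$ places, and there are at most $(\nu_1+1)^d$ choices of $D$.

Since $D>0$ we have $L(-D)=0$. Adding a place $\mf p$ to a divisor raises the dimension of its space by at most $\deg\mf p$, so $\dim L(D)\le2\deg D\le2d$. Given $E$ and $D$, there are therefore at most $q^{2d\nu_2}$ choices of $\phi$.

\medskip
Finally, $(\nu_1-2)(\nu_2-2)\ge0$ gives
$$(d+1)\nu_1+2d\nu_2\le2d(\nu_1+\nu_2)\le d\nu+4d.$$
Each of the fewer than $\nu$ values of $\nu_1$ thus accounts for at most $\nu^dq^{d\nu+4d}$ polynomials.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: primitive}]
Consider $g\in\mc F_\nu$ with $\nu\ge1$ and $\con_t(g)=1$. If $g$ is reducible over $F$, then $g=g_1g_2$ with $g_1,g_2\in\F_q[t][x]$ monic of degrees $i$ and $\nu-i$, where $0<i<\nu$. Neither factor lies in $\F_q[x]$, so both have degree at most $d-1$ in $t$. This leaves at most $\sum_iq^{di}q^{d(\nu-i)}\le\nu q^{d\nu}$ possibilities. If $g$ is irreducible and inseparable, then $g\in\F_q[t][x^p]$, which leaves at most $q^{(d+1)\nu/p}\le q^{d\nu}$ possibilities. Lemma \ref{lem: imprimitive} covers the remaining way in which the conclusion can fail.

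For each $g$ there are $q^{n-\nu}$ choices of $c$. Including the $q^n$ polynomials $f$ with $g=1$, the number of exceptional $f$ is at most
$$q^n+\sum_{\nu=1}^nq^{n-\nu}\cdot O(\nu^{d+1}q^{d\nu})=O(n^{d+2}q^{dn}).$$
Now divide by $|\mc F_n|=q^{(d+1)n}$.
\end{proof}

\section{Simple branch points: preliminaries}\label{sec: prelim}

For $\alpha\in\Fb$ put $K=\F_q(\alpha)$, and define $u,v,w\in K[t]$, of degree at most $d$, by
\begin{equation}\label{eq: taylor}
f(t,\alpha+\epsilon)\equiv u(t)+v(t)\epsilon+w(t)\epsilon^2\pmod{\epsilon^3}.
\end{equation}
In particular $u=f(t,\alpha)$ and $v=f'(t,\alpha)$.

\begin{defi}\label{def: good}
A pair $(\tau,\alpha)$ with $\F_q(\tau)=\F_q(\alpha)=K$ is \emph{good} if
\begin{enumerate}
\item[(a)] $u(\tau)=v(\tau)=0$;
\item[(b)] $u$ and $v$ have no other common root in $K$;
\item[(c)] $\frac{du}{dt}(\tau)\neq0$ and $w(\tau)\neq0$.
\end{enumerate}
For each prime $Q\in\F_q[x]$ fix a root $\alpha$, and let $A_Q$ be the event that $(\tau,\alpha)$ is good for some $\tau$.
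\end{defi}

\begin{lem}\label{lem: local}
\begin{enumerate}
\item[(i)] For distinct primes $Q_1,\ldots,Q_j$ of total degree at most $n/3$, the events $A_{Q_1},\ldots,A_{Q_j}$ are independent.
\item[(ii)] If $\deg Q=m\le n/3$, then $\P(A_Q)=q^{-m}\bigl(1+O(q^{-m/2})\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
{\bf (i).} The event $A_Q$ depends only on $b_0,\ldots,b_d$ modulo $Q^3$. By (\ref{eq: residue}) and the Chinese Remainder Theorem, the residues modulo $Q_1^3,\ldots,Q_j^3$ are uniform and independent.

{\bf (ii).} Since $Q$ is separable, the substitution $x\mapsto\alpha+\epsilon$ gives an injection $\F_q[x]/(Q^3)\to K[\epsilon]/(\epsilon^3)$. The two rings have the same size, so it is a bijection. Hence $u,v,w$ are independent and uniform among the polynomials of degree $\le d$ over $K$.

Put $r=q^m$ and fix $\tau$ of degree $m$. Condition (a) has probability $r^{-2}$. Given (a), the polynomials $u/(t-\tau)$ and $v/(t-\tau)$ are independent and uniform of degree $\le d-1$. As $d\ge1$, their values at any given point of $K$ are uniform in $K$. So (b) fails with conditional probability at most $(r-1)r^{-2}$, and (c) fails with conditional probability at most $2/r$. Thus $(\tau,\alpha)$ is good with probability $r^{-2}(1+O(1/r))$. By (b) these events are disjoint for different $\tau$. Summing over $\tau$ with (\ref{eq: count}) gives the result.
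\end{proof}

\section{Simple branch points: the sieve}\label{sec: sieve}

Set
$$M=\lceil3d\log_qn\rceil,\qquad\ell=2\lceil4\log n\rceil,\qquad N=\left\lfloor\frac n{3\ell}\right\rfloor.$$
For large $n$ we have $d<M\le N\le n/(2p)$.

\begin{lem}\label{lem: sieve}
The probability that no $A_Q$ with $M\le\deg Q\le N$ occurs is $O(\log^2n/n)$.
\end{lem}

\begin{proof}
Let $Q$ range over the primes with $M\le\deg Q\le N$. By Lemma \ref{lem: local}(ii) and (\ref{eq: count}),
$$\lambda:=\sum_Q\P(A_Q)=\sum_{m=M}^N\frac{1+O(q^{-m/2})}m=\log\frac NM+O(1)=\log n-2\log\log n+O(1).$$
Let $U_j$ be the $j$-th elementary symmetric function of the numbers $\P(A_Q)$. Any $\ell$ of the events are independent by Lemma \ref{lem: local}(i), and $\ell$ is even. We apply Bonferroni's inequalities first to the $A_Q$, and then to fully independent events with the same probabilities:
$$\P(\mbox{no }A_Q\mbox{ occurs})\le\sum_{j=0}^{\ell-1}(-1)^jU_j+U_\ell\le\prod_Q\bigl(1-\P(A_Q)\bigr)+U_\ell\le e^{-\lambda}+\frac{\lambda^\ell}{\ell!}.$$
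The first term is $O(\log^2n/n)$. For large $n$ we have $\lambda\le\log n\le\ell/8$, so the second is at most $(e\lambda/\ell)^\ell\le e^{-\ell}\le n^{-8}$.
\end{proof}

\begin{rem}
If one only wants the probability in Theorem \ref{thm: main} to tend to 1, pairwise independence is enough. Chebyshev's inequality gives $\P(\mbox{no }A_Q\mbox{ occurs})\le1/\lambda$.
\end{rem}

\section{Simple branch points: excluding a second multiple root}\label{sec: conclusion}

Let $B_m$ be the event that $f'\neq0$ and that, for some $\tau\in\Fb$ of degree $m$, the polynomial $f(\tau,x)$ has non-conjugate multiple roots $\alpha,\beta$ with $\deg\alpha=m$ and $\deg\beta\ge m/d$.

\begin{lem}\label{lem: second root}
If $d<m\le n/(2p)$, then $\P(B_m)\le n^2q^{-m/d}$.
\end{lem}

\begin{proof}
Write $f=f_0(t,x)+h(x^p)$, where $h(x^p)$ consists of the terms of $b_0$ whose exponent is divisible by $p$ and smaller than $n$. Then $h$ is independent of $f_0$ and uniform among the polynomials of degree $<s=\lceil n/p\rceil$. Also $f'=f_0'$. We condition on $f_0$, and may assume $f_0'\neq0$.

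If $\deg\tau=m>d$, then $f_0'(\tau,x)\neq0$, because the coefficients of $f_0'$ have degree at most $d$ in $t$. Both $\alpha$ and $\beta$ must be roots of this polynomial. So $f_0$ determines a list of at most $q^mn^2$ candidate triples $(\tau,\alpha,\beta)$.

For each candidate, the equations $f(\tau,\alpha)=f(\tau,\beta)=0$ prescribe $h(\alpha^p)$ and $h(\beta^p)$. The map $z\mapsto z^p$ is a bijection of $\Fb$ commuting with $\Gal(\Fb/\F_q)$. Hence $\alpha^p,\beta^p$ are not conjugate and have the same degrees as $\alpha,\beta$. The equations therefore confine $h$ to at most one residue class modulo a polynomial of degree $\deg\alpha+\deg\beta\ge m+m/d$. As $s\ge2m\ge m+m/d$, they hold with probability at most $q^{-m-m/d}$ by (\ref{eq: residue}). Summing over the candidates proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: branch}]
If $f'=0$, then $a_i=0$ for all $i<n$ prime to $p$. There are at least $(n-1)/2$ such indices, so $\P(f'=0)\le q^{-(n-1)}$. By Lemma \ref{lem: second root},
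$$\sum_{m=M}^N\P(B_m)=O\bigl(n^2q^{-M/d}\bigr)=O(1/n).$$
Together with Lemma \ref{lem: sieve}, this shows that with probability $1+O(\log^2n/n)$ we have $f'\neq0$ and there is a good pair $(\tau,\alpha)$ whose degree $m$ is such that $B_m$ does not occur. We claim that $\tau$ is then a simple branch point of $g$.

By (a) and (c) of Definition \ref{def: good}, $\alpha$ is a root of $f(\tau,x)$ of multiplicity exactly 2, and
$$c(\alpha)\frac{\partial g}{\partial t}(\tau,\alpha)=\frac{du}{dt}(\tau)\neq0.$$
So $\frac{\partial g}{\partial t}(\tau,\alpha)\neq0$, and $\alpha$ has multiplicity exactly 2 in $g(\tau,x)$ as well. Suppose that $\beta\neq\alpha$ is another multiple root of $g(\tau,x)$, and hence of $f(\tau,x)$.

If $\beta$ is conjugate to $\alpha$, then $\sigma\beta=\alpha$ for some $\sigma\neq1$ in $\Gal(K/\F_q)$. Applying $\sigma$ to $f(\tau,\beta)=f'(\tau,\beta)=0$ shows that $\sigma\tau$ is a common root of $u$ and $v$. Since $\tau$ generates $K$ we have $\sigma\tau\neq\tau$, contradicting (b).

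So $\beta$ is not conjugate to $\alpha$. Because $\con_t(g)=1$, the polynomial $g(t,\beta)\in\F_q(\beta)[t]$ is nonzero. It has degree at most $d$ and vanishes at $\tau$, whence $m\le[\F_q(\tau,\beta):\F_q]\le d\deg\beta$. Thus $B_m$ occurs, again a contradiction. This proves the claim and the proposition.
\end{proof}

\end{document}
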